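# Higher-order nonclassical effects of arbitrary photon-added classical states: Exact noise thresholds and optimal order

Claude

*Autonomous unpublished manuscript*

## Abstract

Adding a photon to classical light creates nonclassical correlations, which an imperfect apparatus can destroy. We determine exactly when this happens, for every classical input, in the beam-splitter and parametric-amplifier schemes. All inputs of a given mean photon number yield nonclassical light if and only if that number lies below an explicit threshold. All inputs confined to a phase-space region do so if and only if one noise parameter lies below the lowest Dirichlet eigenvalue of the region. We also find how high an order of correlation is needed. For ideal addition to inputs of intensity at most $I$, order $I/2+o(I)$ is necessary and sufficient, and a single inequality serves all such inputs.

## I. Introduction

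A field mode is called classical when its Glauber-Sudarshan function $P(\alpha)$ is a probability distribution [1]. Since $P$ is often singular, one usually tests inequalities among normally ordered moments instead. Beyond ordinary squeezing and sub-Poissonian statistics, these include Hillery's amplitude squeezing [2], the determinants of Agarwal and Tara [3], and complete hierarchies [4,5]. Ohst *et al.* showed that moments of a fixed degree are best exploited by nonnegative polynomials [6].

Photon addition [7] is a natural source of such effects. Its ideal output has no vacuum component and is therefore always nonclassical [8]. It can be implemented with a beam splitter (BS) [9] or a nondegenerate parametric amplifier (NDPA) [10], and the negative $P$-function of a photon-added thermal state has been measured [11]. Duc and Noh studied higher-order effects of pure photon-added coherent states [12]. Lee, Kim, and Nha [13] showed that two classes of effects occur in every order for suitable coherent and thermal inputs. Through formulas and plots, they also showed that these effects survive realistic imperfections.

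Later work includes formulas for higher-order criteria of ideal photon-added states [14], phase-space tests for lossy photon-added coherent states [15], and numerically optimized tests for probabilistic addition to a coherent state [16]. Rahimi-Keshari *et al.* pointed out that a process can make coherent states nonclassical and yet give a classical output for a mixture of them [17]. Results for coherent inputs therefore do not extend by linearity. To our knowledge, neither the noise tolerance nor the required order has been determined for general classical inputs.

In this paper we determine both. The imperfections of either scheme that can make the output classical combine into one parameter $\kappa$. We prove the following.

1. Every classical input of mean photon number $\bar n$ gives a nonclassical output if and only if $\bar n<\bar n_c$, where $\bar n_c$ is given by Eq. (15). In the BS scheme, a single moment inequality then detects all these outputs.
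2. Every classical input supported in a region $\overline\Omega$ gives a nonclassical output if and only if $\kappa$ is below the lowest Dirichlet eigenvalue of $\Omega$ [Eq. (18)].
3. For inputs with $|\alpha|^2\le I$, ideal addition of any fixed number of photons requires correlations of order $I/2+o(I)$, and this order suffices [Eq. (5)]. Equation (19) extends the single-photon result to noisy addition.

As special cases, we obtain the coherent-state boundaries plotted in Ref. [13] in closed form, and the exact least order for every thermal input.

## II. Higher-order tests of nonclassicality

We write $x=|\alpha|^2$ and $\mathcal D=\partial_\alpha\partial_{\alpha^*}$, which is one quarter of the Laplacian. On functions of $x$ it acts as $\mathcal Dv=(xv')'$. The normally ordered operator whose coherent-state expectation is $g(\alpha)$ is denoted by $:\!g\!:$, and $F_m=\langle a^{\dagger m}a^m\rangle$. Classical inputs are assumed to have finite mean photon number.

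**(i) Tests and their order**

A *test* is a nonnegative polynomial $g$ in $\alpha$ and $\alpha^*$. A state *fails* it if $\langle:\!g\!:\rangle<0$, which proves nonclassicality. An *intensity test of order $M$* has $g=p(x)$, with $p\ge0$ on $[0,\infty)$ and $\deg p\le M$. It involves only $F_0,\dots,F_M$. The two classes of Ref. [13] are

$$
\begin{aligned}
Q_1^m<0&\iff F_m-|\langle a^m\rangle|^2<|\langle a^{2m}\rangle-\langle a^m\rangle^2|,\\
Q_2^m<0&\iff F_{2m}<F_m^2 .
\end{aligned}\tag{1}
$$

They correspond to the tests $[\mathrm{Re}(e^{i\varphi}\alpha^m)-c]^2$ and $(x^m-c)^2$.

For a phase-symmetric state, averaging over the phase turns any test of total degree at most $2M+1$ into an intensity test of order $M$. Loss only rescales $\alpha$, so it does not change the least order at which a state fails.

**(ii) Completeness**

Suppose that $F_m\le C^{m+1}m!$ and that all intensity tests are passed. By Stieltjes' theorem, $F_m=\int x^m d\nu$ for a probability measure $\nu$ on $[0,\infty)$ (cf. Ref. [4]). The phase-averaged state then has the normally ordered characteristic function

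$$
\sum_m\frac{(-|\xi|^2)^mF_m}{(m!)^2}=\int J_0(2|\xi|\sqrt x)\,d\nu(x),\tag{2}
$$

where the series converges absolutely. The phase-averaged state is therefore classical.

**(iii) One test for a family of states**

Suppose that the unnormalized vectors $(F_0,\dots,F_M)$ of a family form a compact convex set, and that each member fails some intensity test of order $M$. This set is disjoint from the closed convex cone of vectors that pass all such tests, so a hyperplane strictly separates the two. The dual of that cone consists of the tests themselves. Hence the whole family fails one and the same test.

## III. Photon-added classical states

We begin with the ideal map $\rho\to a^{\dagger k}\rho a^k$. On the vectors $e^{\alpha a^\dagger}|0\rangle$, the operator $a^\dagger$ acts as $\partial_\alpha$. Therefore

$$
\langle\alpha|a^k:\!g\!:a^{\dagger k}|\alpha\rangle=e^{-x}\mathcal D^k[e^xg].\tag{3}
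$$

Let $M_k(I)$ be the least order at which the output of every classical input supported in $x\le I$ fails an intensity test. By Sec. II (iii), it is the least degree of a polynomial $p\ge0$ on $[0,\infty)$ such that

$$
\mathcal D^kv<0\quad\text{on }[0,I],\qquad v=e^xp .\tag{4}
$$

For $M<M_k(I)$, some input gives an output that passes every intensity test of order $M$. After phase averaging, that output passes every test of total degree at most $2M+1$, so phase-sensitive measurements do not help.

We will show that, as $I\to\infty$ with $k$ fixed,

$$
\begin{aligned}
&\frac I2\le M_1(I)\le\frac I2+O\!\left(I^{1/3}\ln^{2/3}I\right),\\
&M_k(I)=\frac I2+O\!\left(I^{1/3}\ln I\right).
\end{aligned}\tag{5}
$$

The first inequality holds for every $I$. The constant $1/2$ is the one known for polynomials with Gaussian decay in the theory of fast decreasing polynomials [18]. The differential inequality (4) also requires control of derivatives, so we give direct proofs.

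### A. Lower bound on the order

Let $p$ satisfy Eq. (4) with degree at most $M$, and put $V=\max_{[0,I]}v>0$. Define

$$
x(z)=\frac I4\left(2-z-z^{-1}\right),\qquad G(z)=z^Mp(x(z))\,e^{I(1-z)/2}.\tag{6}
$$

The function $G$ is entire. On the unit circle, $x(z)\in[0,I]$ and $|G(z)|=v(x(z))$. Hence $|G|\le V$ in the unit disk.

**(i) Single-photon addition**

For $k=1$, integrating $(xv')'<0$ shows that $v$ decreases. Thus $G(1)=v(0)=V$ is the maximum of $G$ on $[0,1]$, and $G'(1)\ge0$. Since $x'(1)=0$, we have $G'(1)/G(1)=M-I/2$. This proves $M\ge I/2$.

**(ii) Multiphoton addition**

Write $v=\sum_lv_lx^l$ and $r=v-\sum_{l<k}v_lx^l$. Then $\mathcal D^kr<0$ on $[0,I]$, and $\mathcal D^lr(0)=0$ for $l<k$. A function that vanishes at $0$ and has nonpositive $\mathcal D$ is itself nonpositive. Applying this $k$ times gives $r\le0$, and so

$$
V\le\sum_{l<k}|v_l|I^l .\tag{7}
$$

Suppose that $M=I/2-\delta$ with $\delta>0$. With $z=e^{-w}$ and $\mathrm{Re}\,w\ge0$, Eq. (6) gives $x=-I\sinh^2(w/2)$ and

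$$
|v(x)|\le V\left|e^{Mw-(I/2)\sinh w}\right| .
$$

On the circle $x=I^{1/3}e^{i\varphi}$ we have $|w|\sim2I^{-1/3}$, and the mean of $\mathrm{Re}\,w$ is asymptotic to $(4/\pi)I^{-1/3}$. Since $|\sinh w-w|\le|w|^3/5$ for $|w|\le1$, it follows that $\ln|v/V|\le1-\delta\,\mathrm{Re}\,w$ on this circle for large $I$.

The function $\ln|v|$ is subharmonic, and the Poisson kernel is at least $1/3$ within half the radius. Therefore

$$
\ln|v/V|\le1-\tfrac13\delta I^{-1/3}\qquad\text{for }|x|\le\tfrac12I^{1/3}.
$$

Cauchy's estimate for the $v_l$, inserted in Eq. (7), yields

$$
1\le ek\,(2I^{2/3})^{k-1}\exp\!\left(-\tfrac13\delta I^{-1/3}\right).
$$

Hence $\delta=O(I^{1/3}\ln I)$.

### B. A test that attains the bound

We first construct a real polynomial $h$, of degree about $I/4$, for which $e^{x/2}h$ is close to $1$ on $[0,I]$. Put

$$
t=I/8,\qquad n=\left\lceil2t+(4k+2)\,t^{1/3}\ln^{2/3}t\right\rceil ,
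$$

and let $\omega(z)=e^{t(z-1/z)}=\sum_lJ_l(2t)z^l$. We work in the Banach algebra of Laurent series with norm $\|f\|=\sum_l|f_l|e^{|l|/t}$.

Cauchy's estimate on $|z|=e^y$ gives $|J_l(2t)|\le e^{2t\sinh y-ly}$. Taking $y=(\ln t/t)^{1/3}$ and summing the geometric series, we obtain

$$
\epsilon\equiv\sum_{l>n}|J_l(2t)|e^{l/t}=O(t^{-4k-1}).\tag{8}
$$

Let $\Pi_-$ keep the negative powers of $z$, and let $\Pi_+$ keep the powers above $n$. Consider the equations

$$
A=-\Pi_-(\omega^{-1}B),\qquad B=-\Pi_+[\omega(1+A)].\tag{9}
$$

They are of the type used by Geronimo and Case for orthogonal polynomials [19]. The transition at $n=2t$ is familiar from Ref. [20].

Only coefficients $J_l$ with $l>n$ enter Eq. (9), so each of its two linear maps has norm at most $\epsilon$. For large $t$, iteration gives a unique solution, with real coefficients and $\|A\|,\|B\|\le2\epsilon$. Set

$$
\Phi=e^{tz}(1+A)+e^{t/z}B .
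$$

By Eq. (9), $e^{-tz}\Phi$ has no negative powers, and $e^{-t/z}\Phi$ has no powers above $n$. Both properties pass to $\Phi$, which is therefore a polynomial of degree at most $n$. In the annulus $|\ln|z||\le1/t$ we have $|\omega^{-1}|\le e^3$, so

$$
e^{-tz}\Phi=1+A+\omega^{-1}B=1+O(\epsilon).
$$

Now $h=e^{-2t}\Phi(z)\Phi(1/z)$ is a real polynomial of degree at most $n$ in $x=x(z)$. It satisfies

$$
e^{x/2}h=\left[e^{-tz}\Phi(z)\right]\left[e^{-t/z}\Phi(1/z)\right]=1+O(\epsilon)\tag{10}
$$

on the image of the annulus. In the variable $s=x/I$, this image is an ellipse containing all points within $1/(4t^2)$ of $[0,1]$. By Cauchy's estimate and Eq. (8), $e^{x/2}h\to1$ in $C^{2k}[0,1]$.

Finally, let $\mathcal D_s=\partial_ss\,\partial_s=I\mathcal D$, and note that $\mathcal D_s^k(2-s^k)=-(k!)^2$. A sufficiently good polynomial approximation $f(s)$ to $\sqrt{2-s^k}$ therefore has $\mathcal D_s^kf^2<0$ on $[0,1]$. Fix such an $f$, independently of $I$, and take

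$$
p(x)=\left[f(x/I)\,h(x)\right]^2 .\tag{11}
$$

Then $e^xp\to f^2$ in $C^{2k}[0,1]$, so Eq. (4) holds for large $I$. The degree of $p$ is at most $2n+2\deg f$, which completes the proof of Eq. (5).

## IV. Realistic schemes

### A. Beam-splitter and NDPA schemes

In the BS scheme, the input meets the source $p_S|1\rangle\langle1|+(1-p_S)|0\rangle\langle0|$ at a beam splitter of transmittance $T=1-R$. The output is kept when a detector of efficiency $\eta$ in the other port does not click [9,13]. We take $0<T<1$ and $\eta,p_S>0$.

For coherent amplitudes $\alpha$ and $\gamma$ at the two inputs, the retained mode has amplitude $\beta=\sqrt T\alpha+\sqrt R\gamma$. By energy conservation, the no-click probability is $\exp[-\eta(|\alpha|^2+|\gamma|^2-|\beta|^2)]$. By Eq. (3), the expectation in the actual source is obtained by applying $1+p_S\mathcal D_\gamma$ at $\gamma=0$. The unnormalized value of $\langle:\!g\!:\rangle$ is thus

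$$
e^{-\eta|\alpha|^2}\left(1-\eta p_S+Rp_S\mathcal D_\beta\right)\left[e^{\eta|\beta|^2}g(\beta)\right]_{\beta=\sqrt T\alpha}.
$$

In the weakly pumped NDPA scheme, Ref. [13] takes ideal addition followed by transmission $\eta$. We also allow false heralds of relative weight $\kappa$, so that $\rho\to a^\dagger\rho a+\kappa\rho$ before the loss.

Both schemes then take the form

$$
\langle:\!g\!:\rangle\propto\int d^2\alpha\,P(\alpha)\,e^{-\lambda x}(\mathcal D+\kappa)\left[e^{\sigma x}g(\sqrt\tau\alpha)\right],\tag{12}
$$

with the following parameters.

| Scheme | $\lambda$ | $\sigma$ | $\tau$ | $\kappa$ |
|---|---|---|---|---|
| BS | $\eta$ | $\eta T$ | $T$ | $T(1-\eta p_S)/(Rp_S)$ |
| NDPA | $1$ | $1$ | $\eta$ | false-herald weight |

Choosing $g=e^{\xi\alpha^*-\xi^*\alpha}$ gives the characteristic function of the output. Its $P$-function is therefore the tempered distribution

$$
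P_c(\sqrt\tau\alpha)\propto e^{\sigma x}(\mathcal D+\kappa)U,\qquad U=e^{-\lambda x}P .\tag{13}
$$

Consequently, *the output is classical if and only if*

$$
(\mathcal D+\kappa)U\ge0\tag{14}
$$

*as a distribution.* The map commutes with phase averaging.

### B. Exact noise thresholds

**(i) Inputs of given mean photon number**

Let $j_0\approx2.4048$ be the first zero of $J_0$, and take $\kappa>0$. Put $I_c=j_0^2/(4\kappa)$, and let $u(x)=J_0(2\sqrt{\kappa x})$ on $[0,I_c]$ and $u=0$ beyond. Define

$$
\bar n_c=\frac{\int_0^{I_c}x\,e^{\lambda x}u(x)\,dx}{\int_0^{I_c}e^{\lambda x}u(x)\,dx}.\tag{15}
$$

We claim that *every classical input with $\bar n<\bar n_c$ gives an output with nonclassical photon statistics, whereas for each $\bar n\ge\bar n_c$ some classical input gives a classical output.*

For the second statement, observe that $(\mathcal D+\kappa)u$ vanishes except for a positive measure on the circle $x=I_c$. The input $P\propto e^{\lambda x}u$, whose mean is $\bar n_c$, thus emerges as a phase-averaged coherent state. Translates of $U=u$ also satisfy Eq. (14), and by continuity they realize every larger mean.

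For the first statement, suppose that the phase-averaged output is classical. We may then take $P$ phase symmetric, with Eq. (14) satisfied. Convolve $U$ with a smooth, nonnegative radial bump of width $\varepsilon$ and unit mass. The result $U_\varepsilon(x)$ is smooth, nonnegative, and integrable, and it still satisfies Eq. (14). On $(0,I_c)$,

$$
\left[x\,(U_\varepsilon'u-U_\varepsilon u')\right]'=u\,(\mathcal D+\kappa)U_\varepsilon\ge0 .\tag{16}
$$

The bracket vanishes at $x=0$, so the ratio $U_\varepsilon/u$ is nondecreasing.

Let $W(x)=e^{\lambda x}(x-\bar n_c)$ for $x\le I_c$, and $W(x)=W(I_c)>0$ beyond. This function changes sign only at $\bar n_c$. Therefore

$$
\int_0^\infty WU_\varepsilon\,dx\ \ge\ \frac{U_\varepsilon(\bar n_c)}{u(\bar n_c)}\int_0^{I_c}Wu\,dx=0 .
$$

Since $W$ is bounded and continuous, the limit $\varepsilon\to0$ gives $\int d^2\alpha\,WU\ge0$. As $W\le e^{\lambda x}(x-\bar n_c)$ everywhere, this implies $\bar n\ge\bar n_c$, which proves the claim.

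For $\kappa=0$, Eq. (16) with $u=1$ would make $U_\varepsilon$ nondecreasing on $[0,\infty)$, contradicting integrability. Thus $\bar n_c=\infty$, consistent with Ref. [8].

At $\lambda=0$, integration by parts using $(xu')'=-\kappa u$ reduces Eq. (15) to $I_c-1/\kappa$. The ratio in Eq. (15) increases with $\lambda$, because its derivative is a variance. Hence

$$
\frac{j_0^2/4-1}{\kappa}<\bar n_c<\frac{j_0^2}{4\kappa},\qquad \frac{j_0^2}{4}\approx1.4458 .\tag{17}
$$

For example, the values $\eta=0.6$ and $p_S=0.7$ of Ref. [13], with $R=0.8$, give $\kappa\approx0.207$. Every classical input with $\bar n\le2.15$ then yields nonclassical light, whatever its statistics.

**(ii) Detection at a finite order**

In the BS scheme, fix $\bar n_0<\bar n_c$. The intensity distributions with $\bar n\le\bar n_0$ form a weakly compact convex set. By Eq. (12), the unnormalized $F_m$ is the average of

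$$
\tau^me^{-(\lambda-\sigma)x}\left[m^2x^{m-1}+(2\sigma m+\sigma+\kappa)x^m+\sigma^2x^{m+1}\right].
$$

Since $\lambda-\sigma=\eta R>0$, this average is weakly continuous and bounded by $C^{m+1}m!$.

The sets of inputs whose outputs pass all intensity tests of order $M$ are therefore closed, and they shrink as $M$ grows. Their intersection is empty, by Sec. II (ii) and the threshold just proved. By compactness, one of them is empty. Section II (iii) then shows that *a single intensity test detects the output of every classical input with $\bar n\le\bar n_0$.*

In the NDPA scheme, the same bound on $F_m$ holds whenever the input intensity has a finite exponential moment. Each such input with $\bar n<\bar n_c$ is then detected at some finite order.

**(iii) Inputs confined to a region**

Let $\Omega$ be a bounded smooth domain in phase space. Let $E(\Omega)$ be the lowest Dirichlet eigenvalue of $-\mathcal D$ on $\Omega$. Then *every classical input supported in $\overline\Omega$ gives a nonclassical output if and only if*

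$$
\kappa<E(\Omega),\tag{18}
$$

*and in that case all these outputs fail one test.*

If $\kappa\ge E$, take for $U$ the positive ground state, extended by zero. Then $(\mathcal D+\kappa)U$ equals $(\kappa-E)U$ plus a positive boundary measure, so the output is classical.

If $\kappa<E$, the problem $(\mathcal D+\kappa)\psi=-1$ with $\psi|_{\partial\Omega}=0$ has a solution smooth on $\overline\Omega$. It is nonnegative by the maximum principle, which holds below the principal eigenvalue [21]. For small $c>0$, the function $v=\psi+c$ is positive and satisfies $(\mathcal D+\kappa)v<0$. Approximate $e^{-\sigma x/2}\sqrt v$ in $C^2(\overline\Omega)$ by a real polynomial $q$. With $g(\sqrt\tau\alpha)=q(\alpha)^2$, the function averaged in Eq. (12) is negative throughout $\overline\Omega$. This proves Eq. (18).

The Faber-Krahn inequality states that the disk minimizes $E$ at fixed area [22]. It follows that any such region of area less than $\pi j_0^2/(4\kappa)$ is safe, regardless of its shape or its distance from the origin. This covers arbitrarily bright inputs with limited fluctuations.

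### C. Required order in the presence of noise

For inputs supported in $x\le I$, Eq. (18) reads $\kappa I<j_0^2/4$. Fix $c<j_0^2/4$ and suppose that $\kappa I\le c$. The least order $M$ that detects all outputs satisfies

$$
\frac{\sigma I}{2}\le M\le\frac{\sigma I}{2}+O\!\left((\sigma I)^{1/3}\ln^{2/3}(\sigma I)\right),\tag{19}
$$

where the upper bound holds as $\sigma I\to\infty$, with a constant depending only on $c$.

Indeed, Eq. (4) now becomes $(\mathcal D+\kappa)v<0$ with $v=e^{\sigma x}p(\tau x)\ge0$. This implies $\mathcal Dv<0$, so Sec. III A applies in the variable $\sigma x$ and gives the lower bound.

For the upper bound, choose $c'$ with $c<c'<j_0^2/4$. The function $J_0(2\sqrt{c's})$ is positive on $[0,1]$, and $\mathcal D_s+c$ multiplies it by $c-c'<0$. Let $f$ be a polynomial approximating its square root in $C^2$. The construction (11), with $I$ replaced by $\sigma I$, then gives the required test.

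### D. Coherent and thermal inputs

**(i) Coherent inputs**

For $\alpha\ne0$, put $N=\sigma^2x+\sigma+\kappa$. Equation (12) gives

$$
\langle a^m\rangle=\tau^{m/2}\alpha^m\left(1+\frac{\sigma m}{N}\right),\qquad
F_m=(\tau x)^m\left(1+\frac{2\sigma m+m^2/x}{N}\right).
$$

Substituting in Eq. (1), we find

$$
\begin{aligned}
Q_1^m<0&\iff\sigma^2x>\sigma+\kappa,\\
Q_2^m<0&\iff2\sigma^2x^2+2[(2m-1)\sigma-\kappa]x+m^2>0 .
\end{aligned}\tag{20}
$$

In the BS scheme, the squeezing boundary is thus

$$
|\alpha|^2=\frac{1-\eta p_ST}{\eta^2p_SRT}
$$

for every $m$. The second effect occurs at all nonzero amplitudes exactly when $\kappa/\sigma<(2+\sqrt2)m-1$.

**(ii) Thermal inputs**

Put $b=\lambda+1/\bar n$ and $y=(b-\sigma)x$. Equation (13) becomes

$$
P_c\propto(y-y_*)e^{-y},\qquad y_*=\left(1-\frac\sigma b\right)\left(1-\frac\kappa b\right).\tag{21}
$$

The ideal case is the known $P$-function of Refs. [3,11]. The output is nonclassical exactly when $b>\kappa$.

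Let $y_d$ be the smallest zero of the Laguerre polynomial $L_d$. The $(d+1)$-point Gauss-Laguerre rule has positive weights, and its nodes are the zeros of $L_{d+1}$ [23]. It is exact up to degree $2d+1$. In degree $2d+2$, it underestimates the integral of a polynomial with positive leading coefficient.

Apply this rule to $(y-y_*)p(y)$. If $y_*\le y_{d+1}$, every intensity test of order $2d+1$ is passed. If $y_*>y_{d+1}$, the test $p=[L_{d+1}(y)/(y-y_{d+1})]^2$ is failed. The least detecting order is therefore exactly

$$
M=2\min\{d:\ y_{d+1}<y_*\}.\tag{22}
$$

For ideal addition, $y_*=1/(1+\bar n)$. The zeros $y_2=2-\sqrt2$, $y_3\approx0.4158$, and $y_4\approx0.3225$ show that orders 2, 4, and 6 reach $\bar n\approx0.707$, $1.405$, and $2.10$, respectively. The first two cases are the Mandel test and the $3\times3$ determinant of Ref. [3]. Since $y_d\sim j_0^2/(4d)$ [23], the order grows as $M\sim j_0^2\bar n/2$. By comparison, the thresholds in Ref. [13] show that no $Q_2^m$ is negative once $\bar n\ge1/\sqrt2$.

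In the BS scheme, the condition $b>\kappa$ holds at every temperature if and only if $\kappa\le\eta$, that is,

$$
T\le\eta p_S .\tag{23}
$$

When this inequality is strict, Eq. (21) gives $y_*>1-T/(\eta p_S)$ for all $\bar n$. One fixed order then suffices at every temperature.

## V. Conclusions

We have extended the robustness of higher-order nonclassical effects from coherent and thermal inputs to all classical inputs, and found exactly where it ends. Both realistic schemes reduce to the single inequality (14). It gives sharp thresholds in terms of the mean photon number and of the phase-space support. We have also shown that the worst-case order needed after ideal photon addition is asymptotically half the peak input intensity.

The intensity tests require only coincidence rates, and their order is unaffected by loss after the heralding. Our results concern exact moments, and they do not bound the number of measurements needed to resolve a violation. The precise second term in Eq. (5) and the noise threshold for adding several photons remain open.
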